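\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, mathrsfs, esint}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Ric}{{\mathscr Ric}}
\newcommand{\NN}{{\mathscr N}}
\newcommand{\LL}{{\mathscr L}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title[Fast diffusion and the Sobolev threshold]
{Fast diffusion on smooth metric measure spaces: Hamilton-Souplet-Zhang estimates for all exponents and the Sobolev threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a local gradient estimate of Hamilton-Souplet-Zhang type for positive solutions to
$\partial_t u-\Delta_f u^p=\NN(t,x,u)$, for every $0<p<1$, under a lower bound on the Bakry-\'Emery $m$-Ricci tensor.
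The metric and potential may evolve at a bounded rate. The estimate bounds $|\nabla u|/u$ with a loss of $(\sup u/u)^\beta$.
We show that the least $\beta$ is governed by the Sobolev exponent $p_s=(m-2)/(m+2)$. For $p>p_s$ there is no loss,
at $p=p_s$ every $\beta>0$ is allowed, and just below $p_s$ one can take $\beta$ of order $p_s-p$.
All three statements are sharp in Euclidean space. Liouville theorems for ancient solutions follow in optimal ranges of $p$.
\end{abstract}

\maketitle
{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

The estimates of Hamilton \cite{Ha} and Souplet-Zhang \cite{SZ} bound the spatial gradient of a positive solution to the heat
equation in terms of its supremum. This paper asks for which exponents, and in what strength, such estimates hold for fast diffusion.
We work in the framework of Taheri and Vahidifar \cite{TV}. Thus $(M,g)$ is a complete connected Riemannian manifold of dimension
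$n\ge2$ carrying the measure $d\mu=e^{-f}dv_g$, both $g$ and $f$ may depend on time, and $u$ is a positive solution to
\begin{equation}\label{eq}
\partial_t u-\Delta_f u^p=\NN(t,x,u),\qquad 0<p<1.
\end{equation}

Here $\Delta_f={\rm div}_f\nabla=\Delta-\langle\nabla f,\nabla\,\cdot\,\rangle$. Curvature is measured by the Bakry-\'Emery tensors
\[
\Ric_f=\Ric+\nabla\nabla f,\qquad \Ric_f^m=\Ric_f-\frac{\nabla f\otimes\nabla f}{m-n},\qquad n\le m<\infty,
\]
where $m$ is real and $f$ is spatially constant if $m=n$. They enter through the Bochner formula and the Cauchy-Schwarz
inequality: for a function $v$ and a symmetric $2$-tensor $\mathsf A$,
\begin{align}
\tfrac12\Delta_f|\nabla v|^2-\langle\nabla v,\nabla\Delta_fv\rangle&=|\nabla\nabla v|^2+\Ric_f(\nabla v,\nabla v),\label{bochner}\\
|\mathsf A|^2+\Ric_f(\nabla v,\nabla v)&\ge\tfrac1m\big({\rm tr}\,\mathsf A-\langle\nabla f,\nabla v\rangle\big)^2+\Ric^m_f(\nabla v,\nabla v).\label{cd}
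\end{align}

To compare earlier results, suppose that $g$ and $f$ are static, $\NN=0$, $\Ric_f^m\ge-(m-1)kg$, and $u\le S$ in a
cylinder of radius $R$ and height $T$. The estimates in question state that, in a smaller cylinder,
\begin{equation}\label{model}
\frac{|\nabla u|}{u}\le C\Big(\frac Su\Big)^{\beta}\Big[\frac1R+\sqrt k+\frac{S^{(1-p)/2}}{\sqrt T}\Big].
\end{equation}
The smaller $\beta$ is, the stronger the estimate. For $\beta>0$ it is a Lipschitz bound on $u^\beta$. For $\beta=0$ it gives
a Harnack inequality on each time slice, however close the solution is to extinction. The following cases are known.
\begin{itemize}
\item Xu \cite{Xu} obtained $\beta=0$ for $p>(n-1)/(n+3)$ on Riemannian manifolds.
\item Taheri and Vahidifar \cite[Theorem 7.1]{TV} obtained $\beta=p-1/2$ for $p>p_0=\max(1/2,1-1/\sqrt{m-1})$, allowing a nonlinearity
and an evolving metric and potential. Their Theorem 2.1, which extends work of Zhu \cite{Zhu}, covers $p>1-2/m$ and uses a lower bound on $u$ instead.
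\item Sun and Yang \cite{SY} recently proved that on static Riemannian manifolds, with $\NN=0$, some large $\beta\ge p$ works for every
$0<p<1$. They do not determine the optimal $\beta$.
\end{itemize}

We prove an estimate of this form for \eqref{eq} in the whole range $0<p<1$, and we identify the best $\beta$ for all $p$ at or above
\[
p_s=p_s(m)=\frac{m-2}{m+2}.
\]
The outcome is as follows, with sharpness understood for integers $m$.
\begin{itemize}
\item $p_s<p<1$: \eqref{model} holds exactly for $\beta\ge0$.
\item $p=p_s$ (the exponent of the Yamabe flow): \eqref{model} holds exactly for $\beta>0$.
\item $0<p<p_s$: the infimum of the possible $\beta$ is finite and positive. It is comparable to $p_s-p$ when $p\ge p_s/2$.
\end{itemize}
In dimension three, for example, the range of the logarithmic estimate grows from $p>1/3$ to $p>1/5$, and it cannot grow further.

The exponent $p_s$ is familiar from the homogeneous Dirichlet problem in Euclidean domains (see \cite{BH, BF}). For local solutions with
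$p\le1-2/n$, however, the constants in the Harnack inequalities of \cite{BV, DGV} depend on a ratio of integral norms of the solution.
To our knowledge the threshold found here is new even in $\mathbb R^n$.

The estimate for general $p$ rests on expansion of positivity, in the manner of Chen-DiBenedetto \cite{CD} and \cite{DGV}, followed by
the stopping argument of \cite{SY}. Reducing $\beta$ requires more: we must show that a solution cannot concentrate as it becomes small.
We pass to similarity variables, as in \cite{BH, GK}, and localise the Lyapunov functional of the $H^{-1}$ gradient flow.
For $p>p_s$, a quantitative form of the Gidas-Spruck theorem \cite{GS} shows that each peak of the solution dissipates a fixed fraction of its energy,
and a covering argument adds these contributions over all scales. Peaks are selected by the doubling device of \cite{PQS}, and
the pairing of an energy with an elliptic Liouville theorem is in the spirit of Quittner \cite{Qu}. At and below $p_s$ we instead weight
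the energy by a small power $\epsilon$ of a Green function. This gains a power of the scale of order $\epsilon$, at a cost of order $\epsilon^2$.

\medskip\noindent
{\bf Plan of the paper.} The results are stated in Section \ref{s:main}. Sections \ref{s:pos} and \ref{s:all} prove the estimate for
general $p$. Sections \ref{s:GS} and \ref{s:energy} develop the elliptic and the energy inequalities, and Section \ref{s:back} combines them
to obtain the sharp exponents. Section \ref{s:sharp} constructs the counterexamples and Section \ref{s:anc} treats ancient solutions.

\medskip\noindent
{\bf Notation.} The data $g,f,\NN$ and the solution $u$ are smooth, and $z_+=\max(z,0)$. We write $\NN_x,\NN_u$ for partial derivatives,
$d(x,x_0,t)$ for the distance of $g(t)$, and
\[
Q_{R,T}=\{(x,t):d(x,x_0,t)\le R,\ t_0-T\le t\le t_0\}.
\]
Positive constants $c,C$ may change from line to line and depend only on $p,m$ unless indicated otherwise. Throughout,
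\begin{equation}\label{notation}
\sigma=1-p,\qquad q=\frac1p,\qquad \kappa=\frac{2(1+p)}{1-p},\qquad\text{so that}\quad \kappa-m=\frac{m+2}{\sigma}(p-p_s).
\end{equation}

\section{A Hamilton-Souplet-Zhang estimate in the range $0<p<1$}\label{s:main}

The nonlinearity enters through the following quantity, in which $\NN$ and its derivatives are evaluated at $(t,x,u(x,t))$:
\[
\Lambda=\sup_{Q_{R,T}}\left\{\Big[\frac{|\NN|}{u^p}\Big]^{1/2}+\big[u^{1-p}\NN_u\big]_+^{1/2}+\Big[\frac{|\NN_x|}{u^p}\Big]^{1/3}\right\}.
\]

\begin{theorem}\label{main}
Let $(M,g,d\mu)$ be a complete smooth metric measure space with time dependent metric and potential. Suppose that for some $k,h\ge0$,
\begin{equation}\label{hyp}
\Ric_f^m\ge-(m-1)kg,\qquad -2hg\le\partial_tg\le2hg,\qquad|\partial_tf|\le h
\end{equation}
in the compact cylinder $Q_{R,T}$. Let $u$ be a positive solution to \eqref{eq} there and let $S=\sup_{Q_{R,T}}u$.
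Then at each $(x,t)\in Q_{R/2,T}$ with $t>t_0-T$,
\begin{equation}\label{est}
\frac{|\nabla u|}{u}\le C\Big(\frac Su\Big)^\beta\left\{\frac1R+\sqrt k+\Lambda+S^{(1-p)/2}\Big[\sqrt h+\frac1{\sqrt{t-t_0+T}}\Big]\right\},
\end{equation}
with $C=C(p,m,\beta)$, in each of the following cases:
\begin{itemize}
\item[(i)] $0<p<1$ and $\beta=\beta_0(p,m)$, a constant that is locally bounded in $p$;
\item[(ii)] $p_s<p<1$ and $\beta=0$;
\item[(iii)] $m>2$, $p=p_s$ and $\beta>0$ is arbitrary;
\item[(iv)] $m>2$, $p_s/2\le p<p_s$ and $\beta=C_0(m)(p_s-p)$.
\end{itemize}
\end{theorem}

Under global bounds one may let $R\to\infty$, and in the static case one may take $h=0$.
The next result shows that (ii) and (iii) cannot be improved, and that (iv) can be improved only in the constant $C_0$.

\begin{theorem}\label{sharp}
Suppose that \eqref{est} holds, with $k=h=\Lambda=0$ and fixed constants $C$ and $\beta$, for all positive solutions to
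$\partial_tu=\Delta u^p$ in all cylinders of $\mathbb R^n\times\mathbb R$. Then $\beta\ge0$. If $p\le p_s(n)$, then
\begin{equation}\label{lower}
\beta>0\qquad\text{and}\qquad\beta\ge\frac{(n+2)(1-p)}{4n(1+p)}\,\big(p_s(n)-p\big).
\end{equation}
\end{theorem}

We turn to ancient solutions. Xu \cite{Xu} proved a Liouville theorem for $p>(n-1)/(n+3)$ and growth $o(|t|^{1/(1-p)})$ in time.
Part (i) below improves both the range and the growth condition.

\begin{theorem}\label{ancient}
Let $(M,g,d\mu)$ be complete and static with $\Ric_f^m\ge0$, and let $u$ be a positive solution to $\partial_tu=\Delta_fu^p$ on
$M\times(-\infty,0)$. Then $u$ is constant in either of the following cases:
\begin{itemize}
\item[(i)] $p>p_s$, and $\sup_Bu(\cdot,t)=O(|t|^{1/(1-p)})$ as $t\to-\infty$ for each fixed ball $B$;
\item[(ii)] $p=p_s>0$, and $u=O(1+d(x,x_0)^j+|t|^a)$ for some $j>0$ and $0<a<1/(1-p)$.
\end{itemize}
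In $\mathbb R^n$ there are non-constant solutions with the growth in {\rm(i)} for every $p\le p_s(n)$, and with the growth in
{\rm(ii)} for every $p<p_s(n)$.
\end{theorem}

\begin{remark}
Theorem \ref{main} does not contain the results of \cite{TV} in their full generality. Of the bounds on $\partial_tg$ and $\partial_tf$ in
\eqref{hyp}, that paper needs only $\partial_tg\ge-2hg$. The others hold trivially in the static case, and we do not know whether they can be
dropped in general. The nonlinearity also enters \cite{TV} through a one-sided combination of $\NN$ and $\NN_u$, and for $m>10$ the explicit
value $\beta=p-1/2$ is available there in part of the range $p<p_s$.
\end{remark}

\begin{remark}
We do not determine the exact optimal $\beta$ for $p<p_s$. We expect it to be given by the anomalous self-similar solutions of
King \cite{Ki} and Peletier-Zhang \cite{PZ}.
\end{remark}

\section{Evolution inequalities {\bf I}: expansion of positivity}\label{s:pos}

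We begin with a normalisation. For $r,\lambda>0$ the substitution
\begin{equation}\label{scale}
g\to r^{-2}g,\qquad u\to u/\lambda,\qquad t\to(t-t_1)/(\lambda^\sigma r^2),\qquad\NN\to r^2\lambda^{-p}\NN
\end{equation}
preserves \eqref{eq} and replaces $(k,h,\Lambda)$ by $(r^2k,\lambda^\sigma r^2h,r\Lambda)$. Let $\eps_0=\eps_0(p,m,\beta)\le1/(400m)$
be a small constant, to be reduced finitely many times below. Given $(x,t)$ as in Theorem \ref{main}, let $\mathsf K$ be the expression in braces in
\eqref{est}, and take $\lambda=S$, $r=\eps_0/\mathsf K$, $t_1=t$.

The interval $[t-S^\sigma r^2,t]$ lies in $[t_0-T,t_0]$. During it, the lengths of
curves that stay in $Q_{R,T}$ change by a factor of at most $e^{\eps_0}$. By continuity, the $g(t)$-ball of radius $3R/4$ about $x_0$
therefore stays in $Q_{R,T}$, and it contains the $g(t)$-ball of radius $100r$ about $x$. After rescaling and renaming $x$ as $x_0$, we may thus assume that
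\begin{equation}\label{norm}
0<u\le1\ \text{ and \eqref{hyp} hold on }B_{100}\times[-1,0],\ \text{ with }k,h,\Lambda\le\eps_0.
\end{equation}
It then suffices to prove
\begin{equation}\label{goal}
|\nabla\log u|(x_0,0)\le C\,u(x_0,0)^{-\beta}.
\end{equation}

From now on the distance $d$, the balls $B_r(x)$ and $B_r=B_r(x_0)$, and the measure $|\cdot|$ of sets refer to time zero. We add a constant to $f$ so that
$|B_1|=1$. Gradients and integrals refer to the current time. Since $|\partial_t\log d\mu|\le(m+1)\eps_0$, the metrics and measures at different times
agree up to a factor $2$.

We use the following standard consequences of the curvature bound (see \cite{WW} and \cite[Chapter 5]{SC}). For $x\in B_2$,
$0<r\le r'\le8$, $B=B_r(x)$ and $m'=m+1$,
\begin{gather}
|B_{r'}(x)|\le C(r'/r)^m|B|,\qquad\int_B|\psi-\psi_B|^2\le Cr^2\int_B|\nabla\psi|^2,\label{VP}\\
\Big(\fint_B|\psi|^{2m'/(m'-2)}\Big)^{(m'-2)/m'}\le C\fint_B\big(r^2|\nabla\psi|^2+\psi^2\big)\qquad(\psi\in H^1_0(B)),\label{Sob}
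\end{gather}
where $\psi_B$ is the mean of $\psi$. On each time slice, the distance $\varrho$ from a point satisfies
$\Delta_f\varrho\le(m-1)(1/\varrho+\sqrt k)$ weakly. In particular $(1-\Delta_f)(r^2-\varrho^2)\le4m$ for $\varrho<r\le1$. Hence, for a constant $c_*>0$,
\begin{equation}\label{bar}
z\ge0,\ \ (1-\Delta_f)z\ge c_*\ \text{ in }\{\varrho<r\}\quad\Longrightarrow\quad z\ge\frac{c_*}{4m}(r^2-\varrho^2).
\end{equation}

The intrinsic cylinders of the equation are
\[
P_{r,\lambda}(x,t)=B_r(x)\times[t-\lambda^\sigma r^2,t].
\]
We always assume that $x\in B_1$, $\lambda\le1$, and that the time interval lies in $[-1,0]$. The rescaling \eqref{scale} with $r,\lambda\le1$ preserves
the inequalities above and the bounds on $k,h,\Lambda$. The next lemma is stated at unit scale and will be applied after such rescalings.

\begin{lemma}\label{expand}
Let $K\ge1$ and let $\mathsf a$ be a continuous function on $(0,1]$ such that either
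\[
{\rm(a)}\ \ \mathsf a(v)=a_0v^{q-1}\text{ with }K^{-1}\le a_0\le K,\qquad\text{or}\qquad{\rm(b)}\ \ K^{-1}\le\mathsf a\le K.
\]
There are $\delta,\eps\in(0,1)$, depending only on $p,m,K$, with the following property. Let $v>0$ be smooth on $\overline B_4\times[-\delta,0]$ and satisfy
\begin{equation}\label{super}
\mathsf a(v)\partial_tv\ge\Delta_fv-v\qquad\text{wherever }v<1.
\end{equation}
If $v(\cdot,-\delta)\ge1$ on at least half of $B_1$, then $v\ge\eps$ on $B_2\times[-\delta/2,0]$.
\end{lemma}

\begin{proof}
Constants here may depend on $K$. Put $\theta=q-1$ in case (a) and $\theta=0$ in case (b). For $v<l\le1$ let
\[
\Psi_l(v)=\int_v^l\mathsf a(z)(l-z)\,dz,\qquad\Phi_l(v)=\int_v^l\mathsf a(z)\Big(\frac1z-\frac1l\Big)dz,
\]
and let both vanish for $v\ge l$. Let $0\le\chi\le1$ be a Lipschitz space-time cut-off supported over $\overline B_4$, and let $\eta=\min(1,(4-d(x_0,\cdot))_+)$.
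Multiply \eqref{super} by $\chi^2(l-v)_+$ and by $\eta^2(1/v-1/l)_+$. Integration by parts and Young's inequality give
\begin{align}
\frac d{dt}\int\chi^2\Psi_l(v)+\frac12\int\chi^2|\nabla(l-v)_+|^2&\le C\int_{\{v<l\}}\big(\chi^2+|\nabla\chi|^2+|\partial_t\chi|\big),\label{cacc}\\
\frac d{dt}\int\eta^2\Phi_l(v)+\frac12\int\eta^2|\nabla\log_+(l/v)|^2&\le C+C\int\eta^2\Phi_l(v).\label{logi}
\end{align}

{\it Step 1: persistence.} The integral $\int\eta^2[\Psi_1(0)-\Psi_1(v)]$ is at least $c$ at $t=-\delta$, and by \eqref{cacc} its derivative is at least $-C$.
Fix $\delta$ so small that, in both cases (a) and (b), it stays above $c/2$. Since $\Psi_1(0)-\Psi_1(v)\le K\min(v,1)$, there is $l_0>0$ with
$\int_{\{v\ge l_0\}}\eta^2\ge c$ at all times.

By \eqref{VP}, $\int_{B_r}|\psi-\psi_{B_3}|^2\le C\int_{B_r}|\nabla\psi|^2$ for $3\le r\le4$. Integrating
against $2(4-r)dr$ gives the same inequality with weight $\eta^2$. Hence $\int\eta^2\psi^2\le C\int\eta^2|\nabla\psi|^2$ whenever $\psi$ vanishes on $\{v\ge l_0\}$.
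As $\Phi_l(v)\le K\log_+(l/v)$, inequality \eqref{logi} becomes
\begin{equation}\label{logii}
\frac d{dt}\int\eta^2\Phi_l(v)\le C-c\int\eta^2\log_+^2(l/v)\qquad(l\le l_0).
\end{equation}

{\it Step 2: small sublevel sets.} Put $\mathfrak m_l(t)=\int_{\{v<l\}}\eta^2$. We claim that for each $\nu>0$ there is $l=l(p,m,K,\nu)$ with
$\mathfrak m_l\le2\nu$ on $[-3\delta/4,0]$.

In case (b), $y=\int\eta^2\Phi_{l_0}(v)$ satisfies $y'\le C-cy^2$, so $y\le C$ on $[-3\delta/4,0]$. The claim follows because
$\Phi_{l_0}(v)\ge K^{-1}(\log(l_0/v)-1)$.

In case (a), $\Phi_l(v)=\Phi_1(0)\,l^\theta\varphi(v/l)$, where $\varphi(z)=1-qz^{q-1}+(q-1)z^q$ decreases strictly from $1$ to $0$ on $[0,1]$ and
is extended by zero. Let $y_l=\int\eta^2\varphi(v/l)$. By \eqref{logii} there is $\xi\in(0,1)$, depending on $\nu$ but not on $l$, such that
$y_l'\le-l^{-\theta}$ whenever $\mathfrak m_{\xi l}\ge\nu$. Suppose that $\mathfrak m_l\le Y$ on $[t_1,0]$, where $Y\ge2\nu$. At times when $\mathfrak m_{\xi l}<\nu$,
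\[
y_l\le\varphi(\xi)\mathfrak m_l+(1-\varphi(\xi))\mathfrak m_{\xi l}\le\tfrac12(1+\varphi(\xi))Y=:Y'.
\]
Thus $y_l'\le-l^{-\theta}$ whenever $y_l>Y'$. As $y_l\le C$, we get $y_l\le Y'$ on $[t_1+Cl^\theta,0]$. Fix $\xi'>0$ with
$\varphi(\xi')>\frac12(1+\varphi(\xi))$. On that interval $\mathfrak m_{\xi'l}\le Y'/\varphi(\xi')$, which improves $Y$ by a fixed factor.
Starting from $Y=C$ and $t_1=-\delta$, we reach $2\nu$ in a number $j$ of steps that does not depend on the initial level $l$.
Choosing that level with $Cjl^\theta\le\delta/4$ proves the claim.

{\it Step 3: De Giorgi iteration.} Fix $t_1\in[-\delta/2,0]$. The function $\tilde v(x,t)=v(x,t_1+l^\theta t)/l$ satisfies an inequality of the same
type as \eqref{super} for $-\delta/4\le t\le0$. Let
\[
l_j=\tfrac12+2^{-j-1},\qquad Q_j=B_{2+2^{-j}}\times[-(1+2^{-j})\delta/8,0],
\]
and let $Y_j$ be the space-time measure of $Q_j\cap\{\tilde v<l_j\}$. Then $Y_0\le C\nu$. Take cut-offs $\chi_j$ between $Q_{j+1}$ and $Q_j$ and
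put $\psi_j=\chi_j(l_j-\tilde v)_+$. Since $\Psi_{l_j}(\tilde v)\ge c(l_j-\tilde v)_+^2$, \eqref{cacc} gives
\[
\sup_t\int\psi_j^2+\iint|\nabla\psi_j|^2\le C4^jY_j.
\]
By \eqref{Sob} and H\"older's inequality, $\iint\psi_j^{2+4/m'}\le C(4^jY_j)^{1+2/m'}$. Hence $Y_{j+1}\le C(16^jY_j)^{1+2/m'}$.
If $\nu=\nu(p,m,K)$ is small, then $Y_j\to0$, and so $v(\cdot,t_1)\ge l/2$ on $B_2$.
\end{proof}

All choices in this proof can be made uniformly for $p$ in a compact subset of $(0,1)$. The exponents $b$ and $\beta_0$ obtained from it below are
therefore locally bounded in $p$.

\begin{corollary}\label{spread}
There is $b=b(p,m)>0$ such that, under \eqref{norm}, if $u\ge\lambda$ on $P_{r,\lambda}(y,0)$ with $r\le1$, then $u(x_0,0)\ge c\lambda r^b$.
\end{corollary}

\begin{proof}
Rescale by $(r,\lambda)$ and apply Lemma \ref{expand}(a) to $v=u^p$. Choose $\eps_*\le\eps^q$ with $4\eps_*^\sigma\le\delta/2$. Then
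$u\ge\eps_*\lambda$ on $P_{2r,\eps_*\lambda}(y,0)$. Repeat until the radius exceeds $1$, and take $b=\log_2(1/\eps_*)$.
\end{proof}

\section{Localisation in intrinsic cylinders and proof of Theorem \ref{main}(i)}\label{s:all}

We assume \eqref{norm} throughout this section. When the oscillation is small, the maximum principle applies for every $p$ (compare \cite{Xu, SY}).

\begin{lemma}\label{bern}
There is $\omega_0=\omega_0(p,m)\in(0,1/2)$ such that if $r\le1$ and $(1-\omega_0)\lambda^p\le u^p\le\lambda^p$ on $P_{r,\lambda}(x,t)$, then
$|\nabla\log u|(x,t)\le C/r$.
\end{lemma}

\begin{proof}
Rescale to $r=\lambda=1$. Put $w=u^p\in[1/2,1]$, $\mathsf D=pw^{1-q}$, $\LL=\partial_t-\mathsf D\Delta_f$ and $G=|\nabla w|^2$.
Then $\LL w=\mathsf D\NN$, and \eqref{bochner}, \eqref{cd} give
\[
\LL G\le-\frac{2\mathsf D}m(\Delta_fw)^2+CG|\Delta_fw|+C(G+\sqrt G)\le C_*(G^2+1),
\]
with $C_*=C_*(p,m)$. Let $\psi=1+\omega_0-w\in[\omega_0,2\omega_0]$. As in \cite{SZ} and \cite[Section 4]{TV}, there is a cut-off $\chi$, built from the
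time dependent distance, that equals $1$ at $(x,t)$, vanishes on the parabolic boundary, and satisfies $|\nabla\chi|^2\le C\chi$ and $\LL\chi\le C$ in the barrier sense.

Consider a maximum point of $\chi G\psi^{-1/2}$. We may assume that $G\ge1$ and $\chi>0$ there. At this point
$\nabla\log G=\frac12\nabla\log\psi-\nabla\log\chi$, so $|\nabla\log G|^2\le\frac38G/\psi^2+C/\chi$. Therefore
\begin{align*}
0\le\LL\log(\chi G\psi^{-1/2})&\le\frac{\LL G}G+\mathsf D|\nabla\log G|^2+\frac{\mathsf D\NN}{2\psi}-\frac{\mathsf DG}{2\psi^2}+\frac C\chi\\
&\le\Big(2C_*-\frac p{32\omega_0^2}\Big)G+\frac C{\omega_0}+\frac C\chi.
\end{align*}
Choosing $p/(32\omega_0^2)=2C_*+1$ gives $\chi G\le C$ at the maximum point, and the lemma follows.
\end{proof}

\begin{lemma}\label{stop}
There is $\beta_0=\beta_0(p,m)>0$ with the following property. Let $u\le\lambda$ on $P_{r,\lambda}(x,t)$, where $r\le1$. Put $u_*=u(x,t)$ and
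$r_*=cr(u_*/\lambda)^{\beta_0}$. Then
\begin{equation}\label{stopeq}
u\ge cu_*\ \text{ on }P_{r_*,u_*}(x,t),\qquad|\nabla\log u|(x,t)\le1/r_*.
\end{equation}
\end{lemma}

\begin{proof}
All cylinders have vertex $(x,t)$. We first find $\vartheta,\xi\in(0,1)$ such that $u\le\lambda$ on $P_{r,\lambda}$ implies
\begin{equation}\label{alt}
u\ge(1-\xi)\lambda\ \text{ on }P_{\vartheta r,\lambda}\qquad\text{or}\qquad u\le\xi\lambda\ \text{ on }P_{\vartheta r,\lambda}.
\end{equation}
Rescale by $(r/4,\lambda)$, let $w=u^p\le1$, and take $\delta,\eps$ from Lemma \ref{expand} with $K=q2^q$. If $w(\cdot,-\delta)\ge1/2$ on half of the unit ball,
case (a) applies to $v=2w$ and gives $w\ge\eps/2$. Otherwise case (b) applies to $v=2(1-w+\eps_0^2)$, because $|\NN|\le\eps_0^2$ and $w>1/2$
wherever $v<1$. This gives $w\le1-\eps/4$ once $\eps_0^2\le\eps/4$. Thus \eqref{alt} holds with $32\vartheta^2=\delta$.

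Apply \eqref{alt} successively with $r_j=\vartheta^jr$ and $\lambda_j=\xi^j\lambda$ until the first alternative occurs. It must occur, since
$u_*\le\lambda_j$ at each step. At that step $r_j\ge r(u_*/\lambda)^{\beta_0}$, where $\beta_0=\log\vartheta/\log\xi$, and
\[
(1-\xi)\lambda_j\le u\le\lambda_j\qquad\text{on }P_{r_{j+1},\lambda_j}.
\]
This proves the first assertion.

Rescale the last cylinder to $P_{1,1}$, so that $c\le w\le1$. Let $w_-$ and $w_+$ be the infimum and supremum of $w$ on $P_{\rho,1}$, and let $\omega(\rho)=w_+-w_-$.
If $\omega(\rho)>0$, then after rescaling by $(\rho/4,1)$, Lemma \ref{expand}(b) applies, with a new $K(p,m)$, to one of the functions
\[
2(w-w_-+\rho^2)/\omega(\rho),\qquad2(w_+-w+\rho^2)/\omega(\rho).
\]
Hence $\omega(\vartheta'\rho)\le(1-c)\omega(\rho)+\rho^2$ for some $\vartheta'=\vartheta'(p,m)\in(0,1)$. By iteration, $\omega(\rho)\le\omega_0w_+$ for some
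$\rho=\rho(p,m)$. Lemma \ref{bern} now gives the second assertion.
\end{proof}

Taking $r=\lambda=1$ and $(x,t)=(x_0,0)$ gives \eqref{goal} with $\beta=\beta_0$. This proves Theorem \ref{main}(i). \hfill$\square$

\section{A quantitative Gidas-Spruck theorem for $\Delta_fv+v^q=0$}\label{s:GS}

In this section the space is static and $p>p_s$, that is, $(m-2)q<m+2$. Fix $\ell$ with
\[
\frac q{m+2}<\ell<q,\qquad(m-2)\ell<1,
\]
and put $a=2-2\ell$ and $N=4+2a_+/(q-1)$. Note that $a+2q-2>0$. We can also fix $j>m-2$ such that
\begin{equation}\label{N0}
N_0:=N-j(-a)_+>m.
\end{equation}
Indeed, if $a<0$ then $(m-2)|a|<6-2m\le4-m$. If $a\ge0$ and $m<4$ there is nothing to prove. If $m\ge4$, then $a>2(m-3)/(m-2)$ and
$q-1<4/(m-2)$, so $N>m+1$.

The first lemma is the integral estimate of Gidas and Spruck \cite{GS} with an error term. See \cite{Lu, HSW} for recent Liouville theorems
for the exact equation on manifolds.

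\begin{lemma}\label{GS}
Suppose that $\Ric_f^m\ge-(m-1)kg$ in an open set, that $z>0$ belongs to $C^2\cap W^{3,2}_{\rm loc}$ there, and that $\chi\ge0$ is Lipschitz with compact support. Then
\[
\int\chi^Nz^{a+2q-2}\le C\int\chi^Nz^{a-2}(\Delta_fz+z^q)^2+C\int\big(\chi^{N-4}|\nabla\chi|^4+k^2\chi^N\big)z^a.
\]
\end{lemma}

\begin{proof}
Put $\varphi=\log z$, $G=|\nabla\varphi|^2$, $V=z^{q-1}$ and $e=(\Delta_fz+z^q)/z$. Then $Y:=\Delta_f\varphi=e-G-V$. Let $\gamma=m\ell-1$ and
$\mathsf A=\nabla\nabla\varphi-\gamma\nabla\varphi\otimes\nabla\varphi$. With $\theta=(m-1)/m+\delta$ and $\delta>0$ small, consider
\[
X=z^a\Big[\tfrac12\nabla G-\big(Y+(m-1)\ell G+\theta V\big)\nabla\varphi\Big].
\]
Since $a-2(m-1)\ell=-2\gamma$, formula \eqref{bochner} gives
\begin{equation}\label{divX}
z^{-a}{\rm div}_fX=\Gamma-\gamma^2G^2-aGY-Y^2-(m-1)\ell(aG^2+GY)-\theta V\big[(a+q-1)G+Y\big],
\end{equation}
where $\Gamma=|\mathsf A|^2+\Ric_f(\nabla\varphi,\nabla\varphi)$. By \eqref{cd}, for $0\le\delta'\le1$,
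\[
\Gamma\ge\delta'|\mathsf A|^2+(1-\delta')\frac{(Y-\gamma G)^2}m-(m-1)kG.
\]
If we replace $\Gamma$ by $(Y-\gamma G)^2/m$ and $Y$ by $-G-V$, the right side of \eqref{divX} becomes
\[
(m-1)\ell\big[1-(m-2)\ell\big]G^2+\Big[\frac{m-1}m\big((m+2)\ell-q\big)-\delta(q-2\ell)\Big]GV+\delta V^2.
\]
Fix $\delta$ so that all three coefficients are positive. Taking $\delta'$ small, and using Young's inequality on the terms containing $e$ or $k$, we obtain
\[
z^{-a}{\rm div}_fX\ge c(|\mathsf A|^2+G^2+V^2)-C(e^2+k^2).
\]
Also $|X|\le Cz^a\sqrt G\,(|\mathsf A|+G+V+|e|)$. Multiply the divergence inequality by $\chi^Nz^a$, integrate by parts, and apply Young's inequality to
$\chi^{N-1}|\nabla\chi||X|$.
\end{proof}

For a distribution $F$ on a ball $B$, let $\|F\|_{*}$ be the supremum of $\fint_BF\psi$ over $\psi\in H^1_0(B)$ with $\fint_B(|\nabla\psi|^2+\psi^2)\le1$.

\begin{lemma}\label{gap}
For each $K\ge1$ there are $L\ge2$ and $\eps_1>0$, depending only on $p,m,K$, with the following property. Suppose that $\Ric_f^m\ge-(m-1)\eps_1g$ on a ball $B_L$.
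Let $v$ be Lipschitz on $B_L$, with $0<v\le K$, and $v\ge1/K$ on the concentric ball $B_{1/K}$. Then $\|\Delta_fv+v^q\|_*\ge\eps_1$ on $B_L$.
\end{lemma}

\begin{proof}
Here $c,C$ may depend on $K$, and $C_L$ may also depend on $L$. Normalise $\mu(B_L)=1$ and let $\varrho$ be the distance from the centre.
Take $L$ so large that $\lambda:=j(j+2-m)/(2L^2)\le1$, and suppose that the conclusion fails. The solution $\psi\in H^1_0(B_L)$ to
$(\lambda-\Delta_f)\psi=\Delta_fv+v^q$ then satisfies $\|\psi\|_{L^2}\le\eps_1/\lambda$. The function $z=v+\psi$ solves
\[
(\lambda-\Delta_f)z=v^q+\lambda v.
\]
The right side is Lipschitz, so $z$ has the regularity required in Lemma \ref{GS}. The maximum principle gives $0\le z\le K+K^q/\lambda$. Hence
\[
|\Delta_fz+z^q|=|\lambda\psi+z^q-v^q|\le C_L|\psi|.
\]
By \eqref{bar}, $z\ge c$ on $B_{1/(2K)}$. If $\eps_1$ is small in terms of $L$, Laplacian comparison gives
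\[
\Delta_f\varrho^{-j}\ge\tfrac12j(j+2-m)\varrho^{-j-2}\ge\lambda\varrho^{-j}\qquad(0<\varrho<L).
\]
Comparison with $c(\varrho^{-j}-L^{-j})$ outside $B_{1/(2K)}$ then yields $z\ge cL^{-j}$ on $B_{L/2}$.

Apply Lemma \ref{GS} with $k=\eps_1\le L^{-2}$ and a cut-off $\chi$ between $B_{L/4}$ and $B_{L/2}$:
\[
I:=\int\chi^Nz^{a+2q-2}\le C_L\eps_1^2+CL^{-4}\int_{B_{L/2}}\chi^{N-4}z^a.
\]
If $a>0$, Young's inequality bounds the last term by $I/2+CL^{-N}$. If $a\le0$, the lower bound on $z$ bounds it by $CL^{-4+j|a|}$, a device used in \cite{SeZ}.
On the other hand, $I\ge c\mu(B_{1/(2K)})\ge cL^{-m}$. Thus
\[
cL^{-m}\le C_L\eps_1^2+CL^{-N_0}.
\]
By \eqref{N0}, this is false if we choose first $L$ large and then $\eps_1$ small.
\end{proof}

\section{Evolution inequalities {\bf II}: a localised $H^{-1}$ energy}\label{s:energy}

We return to \eqref{norm}, with any $0<p<1$. Let $\lambda=\sup_{B_1}u(\cdot,0)$ and introduce
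\[
\tau=\lambda^\sigma-t,\qquad s=-\sigma^{-1}\log\tau,\qquad U=(\sigma\tau)^{-1/\sigma}u,\qquad W=U^p.
\]
We use the range $0\le s\le s_0=\log(1/\lambda)$, which corresponds to $\lambda^\sigma-1\le t\le0$. In this range
\begin{equation}\label{Ueq}
|\partial_sU-\Delta_fW-U|\le W,\qquad U\le\sigma^{-1/\sigma}e^s,\qquad\sup_{B_1}U(\cdot,s_0)=\sigma^{-1/\sigma}.
\end{equation}
Since $\partial_s=\sigma\tau\partial_t$, the logarithmic $s$-derivatives of the metric and the measure are $O(\eps_0)$.

Given a ball $B_r(y)\subset B_1$ with $r\le1$, let $\Theta\in H^1_0(B_2)$ solve
$(1-\Delta_f)\Theta={\bf 1}_{B_r(y)}/|B_r(y)|$ for the metric and potential at time zero. This function is positive and $C^1$ in $B_2$, and
\begin{equation}\label{green}
\int\Theta\le2,\qquad\Theta\ge\frac{cr^2}{|B_r(y)|}\ \text{ on }B_{r/2}(y),\qquad\int\psi^2|\nabla\log\Theta|^2\le C\int(|\nabla\psi|^2+\psi^2)
\end{equation}
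for $\psi\in H^1_0(B_1)$, with $C$ absolute. The first inequality follows by testing with $\min(i\Theta,1)$ and letting $i\to\infty$. The second follows from \eqref{bar},
and the third by testing with $\psi^2/\Theta$.

For parameters $0\le\epsilon\le1/2$ and $A\ge1$ put
\[
\zeta=(1-d(x_0,\cdot))_+,\qquad\eta=\zeta^{\kappa/2}\Theta^\epsilon,\qquad\|\psi\|^2=\int_{B_1}\big(|\nabla\psi|^2+A\zeta^{-2}\psi^2\big).
\]
Let $\mathcal H$ be the Hilbert space of those $\psi\in H_0^1(B_1)$ for which $\|\psi\|<\infty$. Its inner product $(\cdot,\cdot)$ depends smoothly on $s$.
Since $\kappa>2$, we have $\eta W\in\mathcal H$. Define $Z=Z(s)\in\mathcal H$ by
\begin{equation}\label{Zdef}
(Z,\psi)=\int\eta U\psi\qquad(\psi\in\mathcal H).
\end{equation}
Then $Z\ge0$. Set $\phi=\eta W-Z$ and
\[
E=\int\eta^2U^{1+p},\qquad H=\|Z\|^2,\qquad D=\|\phi\|^2,\qquad J=\frac E{1+p}-\frac H2.
\]
Thus $J$ is the energy and $D$ will be its dissipation. From $(Z,\eta W)=E$ and \eqref{Zdef} we obtain
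\begin{equation}\label{ident}
\|\eta W\|^2+H=D+2E,\qquad H\le\int\eta^2U^2.
\end{equation}
In particular, by \eqref{Ueq} and \eqref{green},
\begin{equation}\label{ends}
E+H\le C\qquad\text{at }s=0\text{ and at }s=s_0.
\end{equation}

\begin{lemma}\label{energy}
There is an absolute constant $c_1\in(0,1)$ with the following property. For each $0<\delta\le1/4$ one can choose $A$ and $\eps_0$, depending only on
$p,m,\delta$, so that for $0\le\epsilon\le c_1\sqrt\delta$,
\begin{align}
J'&\le-\tfrac12D+\delta E+C_\delta,\label{Jineq}\\
\tfrac12H'&\ge\Big(1-\frac\sigma4\Big)H-E-\frac\delta\sigma(D+E)-C_\delta.\label{Hineq}
\end{align}
The constant $C_\delta$ does not depend on $\epsilon$ or on the ball $B_r(y)$.
\end{lemma}

\begin{proof}
By \eqref{green}, $\int\psi^2|\nabla\log\eta|^2\le\vartheta^2\|\psi\|^2$ on $\mathcal H$, where $\vartheta^2$ is an absolute multiple of $\kappa^2/A+\epsilon^2$.
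Choose $c_1$ and $A$ so that $\vartheta^2\le\delta/144$. For $\psi\in\mathcal H$, integration by parts gives
\[
\int\eta\psi(\Delta_fW+U)=-(\phi,\psi)+A\int\zeta^{-2}\eta W\psi+\int\langle\nabla\eta,W\nabla\psi-\psi\nabla W\rangle.
\]
Writing $\eta\nabla W=\nabla(\eta W)-\eta W\nabla\log\eta$, we bound the last integral in absolute value by $3\vartheta\|\eta W\|\|\psi\|$.
Put $I=\int\zeta^{-2}\eta^2W^2$. Then \eqref{Ueq} gives
\begin{equation}\label{weak}
\Big|\int\eta\psi\,\partial_sU+(\phi,\psi)\Big|\le\mathcal R\|\psi\|,\qquad\mathcal R=3\vartheta\|\eta W\|+2\sqrt{AI}.
\end{equation}
For every $\delta'>0$ we have $\zeta^{-2}W^2\le\delta'U^{1+p}+C_{\delta'}\zeta^{-\kappa}$, and $\int_{B_1}\eta^2\zeta^{-\kappa}\le\int_{B_1}(1+\Theta)\le C$.
Together with \eqref{ident}, this yields
\[
\mathcal R^2\le18\vartheta^2(D+2E)+8AI\le\tfrac\delta2(D+E)+C_\delta.
\]

Differentiating \eqref{Zdef}, and using $Z\ge0$ and $\int\eta UZ=H$, we get
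\[
\tfrac12H'=\int\eta Z\,\partial_sU+O(\eps_0)H,\qquad J'=\int\eta\phi\,\partial_sU+O(\eps_0)(E+H).
\]
Now take $\psi=\phi$ and $\psi=Z$ in \eqref{weak}, and note that $(\phi,Z)=E-H$. This gives
\[
J'\le-\tfrac34D+\mathcal R^2+C\eps_0(D+E),\qquad\tfrac12H'\ge H-E-\Big(\frac\sigma8+C\eps_0\Big)H-\frac2\sigma\mathcal R^2.
\]
Both assertions follow once $C\eps_0\le\min(\delta/2,\sigma/8)$.
\end{proof}

We next locate the points where $U$ concentrates. The local length scale of $U$ is
\[
\rho=U^{-\sigma/2},\qquad\text{so that}\qquad W^{q-1}=\rho^{-2},\qquad U^{1+p}=\rho^{-2}W^2=\rho^{-\kappa}.
\]
Let $L\ge2$, and let $\eps_2\le1/(16L)$ be so small that, by \eqref{Ueq}, $\rho>\eps_2$ for $s\le1$. We call $(y,s')\in B_1\times[0,s_0]$ a {\it peak of
radius} $r=\rho(y,s')$ if
\[
r\le\eps_2\zeta(y)\qquad\text{and}\qquad\rho\ge r/2\ \text{ on }B_{4Lr}(y)\times[s'-1,s'].
\]
The first condition forces $s'>1$, so the second makes sense.

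\begin{lemma}\label{peak}
{\rm(a)} If $\rho(x,s)\le\eps_2\zeta(x)$, then there are an integer $j\ge0$ and a peak $(y,s')$ of radius $r$ such that
\[
r\le2^{-j}\rho(x,s),\qquad s-j\le s'\le s,\qquad d(x,y)\le8L\rho(x,s),\qquad\zeta(y)\ge\zeta(x)/2.
\]
{\rm(b)} There is $c_0=c_0(p,m)\in(0,1)$, independent of $L$ and $\eps_2$, such that every peak satisfies
\[
U\ge c_0U(y,s')\qquad\text{on }B_{c_0r}(y)\times[s'-c_0,s'].
\]
\end{lemma}

\begin{proof}
(a) If $(x,s)$ is not a peak, move to a point of $B_{4L\rho(x,s)}(x)\times[s-1,s]$ where $\rho<\rho(x,s)/2$. The inequality $\rho\le\eps_2\zeta$ persists, so
the step can be repeated. The process ends because $U$ is bounded, and the distances travelled are bounded by a geometric series.

(b) Let $t$ and $\tau$ correspond to $s'$, and let $u_*=u(y,t)$. Then $u_*^\sigma r^2=\sigma\tau$. The interval $[s'-1,s']$ corresponds to a $t$-interval of length
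$(e^\sigma-1)\tau\ge u_*^\sigma r^2$. During it, $u\le\lambda':=\min(1,2^{2/\sigma}eu_*)$ on $B_r(y)$. Since $(\lambda')^\sigma\le16u_*^\sigma$, Lemma \ref{stop}
applies on $P_{r/4,\lambda'}(y,t)$. It gives $u\ge cu_*$ on $B_{cr}(y)\times[t-c\tau,t]$, which is the claim.
\end{proof}

\section{Backward bounds and proof of Theorem \ref{main}(ii)--(iv)}\label{s:back}

Above the Sobolev exponent, the energy is controlled by the dissipation in the recent past.

\begin{lemma}\label{cover}
Let $p>p_s$ and $\epsilon=0$. Put $\omega=(\kappa-m)\log2>0$ and
\[
F(s)=\int_0^se^{-\omega(s-s')}D(s')\,ds'.
\]
There is $C_1=C_1(p,m)$, independent of $A$, such that
\begin{equation}\label{EF}
E(s)+\sup_{B_{1/2}}\rho(\cdot,s)^{m-\kappa}\le C_1F(s)+C_A\qquad(0\le s\le s_0).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathsf e=|\nabla\phi|^2+A\zeta^{-2}\phi^2$, extended by zero outside $B_1\times[0,s_0]$, so that $D=\int\mathsf e$.

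{\it Step 1: each peak dissipates.} Let $(y,s')$ be a peak of radius $r$ and fix $s''\in[s'-c_0,s']$. At time $s''$ put
\[
\hat g=r^{-2}g,\qquad v=\frac{\eta W}{\eta(y)W(y,s')},\qquad\hat\phi=\frac\phi{\eta(y)W(y,s')},\qquad\hat A=\frac{Ar^2}{\zeta^2}.
\]
In these variables \eqref{Zdef} reads
\[
\hat\Delta_fv+v^q=\hat\Delta_f\hat\phi-\hat A\hat\phi+\hat Av+\big[1-(\eta(y)/\eta)^{q-1}\big]v^q.
\]
The $\hat g$-ball $\hat B_L$ about $y$ lies between $B_r(y)$ and $B_{2Lr}(y)$. On it, $|\eta/\eta(y)-1|\le CL\eps_2$ and $\hat A\le4A\eps_2^2$.
If $L\eps_2$ is small, the definition of a peak and Lemma \ref{peak}(b) show that $v$ satisfies the bounds in Lemma \ref{gap} with some $K=K(p,m)$ independent of $L$.
We now fix $L$ and $\eps_1$ as in that lemma. For $\eps_2=\eps_2(p,m,A)$ small, its curvature hypothesis holds and $\hat A\le1$, so
\[
\eps_1\le\Big(\fint_{\hat B_L}|\hat\nabla\hat\phi|^2+\hat A\hat\phi^2\Big)^{1/2}+C(L\eps_2+A\eps_2^2).
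\]
Reduce $\eps_2$ so that the last term is at most $\eps_1/2$. The integrand equals $r^\kappa\mathsf e/\eta(y)^2$. Integrating in $s''$, we obtain
\begin{equation}\label{diss}
\iint_{\mathcal C}\mathsf e\ge c\,\eta(y)^2r^{-\kappa}|B_r(y)|,\qquad\mathcal C=B_{2Lr}(y)\times(s'-c_0,s'),
\end{equation}
with $c$ independent of $A$.

{\it Step 2: distant scales do not overlap.} Let $\Omega_i$ be the union of the cylinders $\mathcal C$ of all peaks with radius in $(2^{-i-1},2^{-i}]$.
Suppose that the cylinders of two peaks, with centres $y_1,y_2$ and radii $r_2\le r_1$, meet at a time $s''$. Then $y_2\in B_{4Lr_1}(y_1)$. By the definition
of a peak and Lemma \ref{peak}(b),
\[
r_1/2\le\rho(y_2,s'')\le c_0^{-\sigma/2}r_2.
\]
Consequently $\sum_i{\bf 1}_{\Omega_i}\le C$.

{\it Step 3: summation.} Points with $\rho>\eps_2\zeta$ contribute at most $C\eps_2^{-\kappa}$ to the left side of \eqref{EF}. Consider any other point $(x,s)$, and let
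$2^{-l-1}<\rho(x,s)\le2^{-l}$. The peak given by Lemma \ref{peak}(a) has radius in $(2^{-l-i-1},2^{-l-i}]$ for some $i\ge j$. Its cylinder lies in
$B\times[s-i-1,s]$, where $B=B_{10L2^{-l}}(x)$. By \eqref{VP}, $|B_r(y)|\ge c2^{-im}|B|$. Hence \eqref{diss} gives
\begin{equation}\label{point}
\eta(x)^2\rho(x,s)^{-\kappa}\le Ce^{-\omega i}\int_{s-i-1}^s\fint_{B_{10L2^{-l}}(x)}{\bf 1}_{\Omega_{l+i}}\,\mathsf e.
\end{equation}
For $x\in B_{1/2}$, multiplying by $|B|\ge c\rho(x,s)^m$ gives $\rho(x,s)^{m-\kappa}\le CF(s)$.

To bound $E$, sum the right side of \eqref{point} over all possible $l$ and $i$, and integrate in $x$. By \eqref{VP} and Fubini's theorem, averaging over balls of a fixed
radius is bounded on $L^1$. Step 2 then controls the sum over $l$, and
\[
E(s)\le C\eps_2^{-\kappa}+C\sum_{i\ge0}e^{-\omega i}\int_{(s-i-1)_+}^sD\le C_A+CF(s).\qedhere
\]
\end{proof}

We can now bound the solution at earlier times by its size at the final time.

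\begin{lemma}\label{back}
Assume \eqref{norm} and let $\lambda=\sup_{B_1}u(\cdot,0)$. Then
\begin{equation}\label{backeq}
u\le C\lambda^{1-\gamma}\qquad\text{on }B_{1/2}\times[-\lambda^\sigma,0]
\end{equation}
in the following cases:
\begin{itemize}
\item[(a)] $p>p_s$ and $\gamma=0$;
\item[(b)] $m>2$, $p\le p_s$ and $\gamma=C(m)\epsilon$, where $\epsilon$ is any positive number satisfying
$(m-\kappa)/(m-2)\le\epsilon\le c(m)$. Here $\eps_0$ and the constant in \eqref{backeq} also depend on $\epsilon$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume $2\lambda^\sigma\le1$, since $u\le1$. It then suffices to show that $U\le Ce^{\gamma s_0}$ on $B_{1/2}\times[s_0-\sigma^{-1}\log2,s_0]$.

(a) Take $\epsilon=0$ and $\delta=\min(1/4,\omega/(4C_1))$, and then choose $A$ and $\eps_0$ by Lemma \ref{energy}. Since $F'=D-\omega F$, inequalities \eqref{Jineq} and
\eqref{EF} show that $\mathcal G=J+F/2$ satisfies $\mathcal G'\le-\omega F/4+C$ and $\mathcal G\le C(F+1)$. Hence
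\begin{equation}\label{Gineq}
\mathcal G'\le-c\,\mathcal G+C.
\end{equation}
By \eqref{ends}, $\mathcal G(0)\le C$. Therefore $\mathcal G(s_0)\le C$ and $F(s_0)\le2\mathcal G(s_0)+H(s_0)\le C$. Since
$F(s)\le e^{\omega(s_0-s)}F(s_0)$, the bound on $U$ follows from \eqref{EF}.

(b) Now $\sigma\ge4/(m+2)$. Put
\[
\delta=(\epsilon/c_1)^2,\qquad\theta=24\delta/\sigma,\qquad\nu=(1+p)(\theta+3\delta),
\]
and choose $c(m)$ so small that $\theta\le\sigma/8$. Take $A$ and $\eps_0$ from Lemma \ref{energy}. For any ball defining $\Theta$, the function $J_\theta=J-\theta H/2$ satisfies
\[
J_\theta'\le(\theta+2\delta)E-\theta\Big(1-\frac\sigma4\Big)H+C_\delta\le\nu J_\theta-\delta E+C_\delta.
\]
The second inequality holds because $\nu(1+\theta)/2\le\theta(1-\sigma/2)(1+\sigma/8)^2\le\theta(1-\sigma/4)$.
Multiply by $e^{-\nu s}$, integrate, and use \eqref{ends} at both ends. This gives
\begin{equation}\label{Eint}
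\int_0^{s_0}E\,ds\le C_\delta e^{\nu s_0}.
\end{equation}

Take $L=2$ in the definition of a peak, and let $x\in B_{1/2}$. If $\rho(x,s)>\eps_2\zeta(x)$, then $U(x,s)\le C$. Otherwise Lemma \ref{peak}(a) gives a peak $(y,s')$ of radius
$r\le\rho(x,s)$ with $\zeta(y)\ge1/4$. Define $\Theta$ using the ball $B_{c_0r}(y)$. By Lemma \ref{peak}(b), \eqref{green} and \eqref{VP}, throughout $[s'-c_0,s']$ we have
\[
E\ge c\,r^{4\epsilon-\kappa}|B_r(y)|^{1-2\epsilon}\ge c\,r^{m-\kappa-2\epsilon(m-2)}\ge c\,r^{-\epsilon(m-2)}.
\]
Thus \eqref{Eint} gives
\[
U(x,s)\le r^{-2/\sigma}\le C_\epsilon\exp\Big(\frac{2\nu s_0}{\sigma\epsilon(m-2)}\Big).
\]
Since $\nu\le C(m)\epsilon^2$, this proves (b).
\end{proof}

We now complete the proof of Theorem \ref{main}. We show that \eqref{backeq}, valid for all solutions satisfying \eqref{norm}, implies \eqref{goal} with
\begin{equation}\label{betagamma}
\beta=(1+b\beta_0)\gamma',\qquad\gamma'=(1+\beta_0)\gamma.
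\end{equation}
The constants below may depend on the constant in \eqref{backeq}.

Let $y\in B_1$, $r\le1/2$ and $\lambda=\sup_{B_r(y)}u(\cdot,0)$. Rescaling about $(y,0)$ by $(r,1)$ preserves \eqref{norm}. Hence
$u\le\lambda':=\min(1,C\lambda^{1-\gamma})$ on $B_{r/2}(y)\times[-\lambda^\sigma r^2,0]$. This set contains $P_{r',\lambda'}(y,0)$ with $r'=cr\lambda^\gamma$.
By Lemma \ref{stop}, both conclusions in \eqref{stopeq} hold at $(y,0)$ with
\begin{equation}\label{rstar}
r_*=cr\lambda^{\gamma'}\big(u(y,0)/\lambda\big)^{\beta_0}.
\end{equation}

We use this twice. Write $u_0=u(x_0,0)$. First let $y$ maximise $\zeta^bu(\cdot,0)$, call the maximum $\mathsf m$, and take $r=\zeta(y)/2$. Then
$u_0\le\mathsf m\le\lambda\le2^bu(y,0)$, so $r_*\ge c\zeta(y)u_0^{\gamma'}$. Corollary \ref{spread} gives
\[
u_0\ge c\,u(y,0)r_*^b\ge c\,\mathsf m\,u_0^{b\gamma'}.
\]
Next take $y=x_0$ and $r=1/2$. Now $u_0\le\lambda\le2^b\mathsf m$, so $u_0/\lambda\ge cu_0^{b\gamma'}$. Thus \eqref{rstar} gives $r_*\ge cu_0^\beta$, and \eqref{goal} follows from \eqref{stopeq}.

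Case (ii) now follows from Lemma \ref{back}(a). If $p=p_s$, then $\kappa=m$ and Lemma \ref{back}(b) allows arbitrarily small $\gamma>0$, which proves (iii).
If $p<p_s$ is close to $p_s$, take $\epsilon=(m-\kappa)/(m-2)$. By \eqref{notation}, \eqref{betagamma} and the local boundedness of $b$ and $\beta_0$, we get
$\beta\le C(m)(p_s-p)$. For the remaining $p\in[p_s/2,p_s)$, case (iv) follows from (i) after enlarging $C_0(m)$, since \eqref{est} weakens as $\beta$ increases.
\hfill$\square$

\section{Self-similar solutions: Proof of Theorem \ref{sharp}}\label{s:sharp}

The examples belong to the family studied in \cite{Ki, PZ}; we prove the few facts that we need. For $\vartheta\ge0$ put $\alpha=1/(\sigma+2\vartheta)$ and
$\gamma=\vartheta\alpha$. The function
\begin{equation}\label{ss}
u(x,t)=|t|^\alpha W\big(|x|/|t|^\gamma\big)^q,\qquad t<0,
\end{equation}
solves $\partial_tu=\Delta u^p$ wherever $W>0$, provided that
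\begin{equation}\label{ode}
W''+\frac{n-1}rW'+\alpha W^q-\gamma r(W^q)'=0,\qquad W(0)=1,\quad W'(0)=0.
\end{equation}
In integrated form this reads
\begin{equation}\label{volt}
-W'(r)=(\alpha+n\gamma)r^{1-n}\int_0^rz^{n-1}W(z)^q\,dz-\gamma rW(r)^q.
\end{equation}
The contraction principle gives a unique solution, depending continuously on $\vartheta$, and $W(|x|)$ is smooth by elliptic regularity.
It decreases near $r=0$. While it is positive and decreasing, \eqref{volt} gives $-W'\ge\alpha rW^q/n$. Hence $W$ exists up to its first zero, if there is one, and until then
\begin{equation}\label{decay}
W'<0,\qquad r^2W^{q-1}\le\frac{2n}{(q-1)\alpha}\qquad(r>0).
\end{equation}

Let $\vartheta_0$ be the last expression in \eqref{lower}. We claim that $W$ has no zero if $p\le p_s(n)$ and $0\le\vartheta\le\vartheta_0$.
Suppose that $R$ is the first zero. Then $W'(R)<0$ by \eqref{volt}. We use Pohozaev's argument, with integrals over $(0,R)$ against $r^{n-1}dr$.
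Multiplying \eqref{ode} by $W$ gives $\alpha\int W^{q+1}\le\int W'^2$. Multiplying by $rW'$ and using \eqref{decay} gives
\begin{align*}
0<\tfrac12R^nW'(R)^2&=\frac{n\alpha}{q+1}\int W^{q+1}-\frac{n-2}2\int W'^2+\gamma q\int r^2W^{q-1}W'^2\\
&\le\Big[\frac n{q+1}-\frac{n-2}2+\frac{2n\vartheta}\sigma\Big]\int W'^2=\frac{2n}\sigma(\vartheta-\vartheta_0)\int W'^2.
\end{align*}
This contradiction proves the claim.

Now suppose that $W>0$ on $[0,L]$, and let $0<r\le L/2$ and $0<\tau\le1/2$. Apply \eqref{est} to \eqref{ss} on
$\{|x|\le L\tau^\gamma\}\times[-1,-\tau]$, where $S=1$. At $|x|=r\tau^\gamma$ and $t=-\tau$ it gives
\begin{equation}\label{test}
W(r)^{q\beta-1}|W'(r)|\le C\tau^{-\alpha\beta}\big(L^{-1}+\tau^\gamma\big).
\end{equation}
We draw three conclusions.
\begin{itemize}
\item Take $\vartheta=0$ and $L$ small, and let $\tau\to0$. This gives $\beta\ge0$.
\item Let $p\le p_s(n)$ and $\vartheta=\vartheta_0$. Letting $L\to\infty$ and then $\tau\to0$ gives $\beta\ge\gamma/\alpha=\vartheta_0$.
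\item Let $p\le p_s(n)$ and suppose that $\beta=0$. Fix $L\ge2$. By the claim and continuous dependence, $W>0$ on $[0,L]$ for all small $\vartheta>0$.
In \eqref{test} with $r=1$, let $\tau\to0$, then $\vartheta\to0$, and then $L\to\infty$. We find $W'(1)=0$ for the profile with $\vartheta=0$, contrary to \eqref{decay}.
\end{itemize}
This proves Theorem \ref{sharp}. \hfill$\square$

\section{Ancient solutions to $\partial_tu=\Delta_fu^p$: Proof of Theorem \ref{ancient}}\label{s:anc}

It suffices to show that $\nabla u=0$ at an arbitrary point, since the equation then gives $\partial_tu=0$. After a translation in time, we take this point to be $(x_0,0)$.

In case (ii), apply Theorem \ref{main}(iii) with $T=R^{j/a}$. Then $S=O(R^j)$, and so
\[
|\nabla u|(x_0,0)=O\Big(R^{j\beta}\big[R^{-1}+R^{-j(1-a\sigma)/(2a)}\big]\Big).
\]
For small $\beta>0$ the right side tends to zero as $R\to\infty$.

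In case (i), we repeat the proof of Theorem \ref{main}(ii) on the interval $-\infty<s\le s_0$. Since $k=h=\Lambda=0$ and $u$ is ancient, Corollary \ref{spread} and
Lemma \ref{stop} hold at every level $\lambda>0$, and levels need not be truncated at $1$. The bound $u\le1$ was otherwise used only to construct peaks and to bound $\mathcal G(0)$.
Both uses can be replaced as follows.

The growth assumption says that $U$ is bounded on $B_1\times(-\infty,s_0]$, by a constant that may depend on $u$. The process in Lemma \ref{peak}(a) therefore still ends.
Moreover $E$, $H$ and $J$ are bounded, and by \eqref{Jineq} so is $\int_{s-1}^sD$. Hence $F(s)=\int_{-\infty}^se^{-\omega(s-s')}D(s')\,ds'$ and $\mathcal G=J+F/2$ are bounded.
Inequalities \eqref{EF} and \eqref{Gineq} hold as before, with constants depending only on $p,m$. A bounded solution to \eqref{Gineq} on $(-\infty,s_0]$ satisfies
$\mathcal G\le C/c$.

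The rest of the proof is unchanged and gives $|\nabla\log u|(x_0,0)\le C(p,m)$. The hypotheses are invariant under \eqref{scale}, so
$|\nabla\log u|(x_0,0)\le C/R$ for every $R>0$. Thus $\nabla u(x_0,0)=0$.

Finally, \eqref{ss} supplies the examples. For $p\le p_s(n)$ and $\vartheta=0$ it is positive, non-constant and bounded by $|t|^{1/(1-p)}$. For $p<p_s(n)$ and $\vartheta=\vartheta_0$
it is positive, non-constant and bounded by $|t|^\alpha$ with $\alpha<1/(1-p)$. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{BH} J.G.~Berryman, C.J.~Holland, {\it Stability of the separable solution for fast diffusion}, Arch. Rational Mech. Anal., 74 (1980), 379--388.

\bibitem{BF} M.~Bonforte, A.~Figalli, {\it The Cauchy-Dirichlet problem for the fast diffusion equation on bounded domains}, arXiv:2308.08394.

\bibitem{BV} M.~Bonforte, J.L.~V\'azquez, {\it Positivity, local smoothing, and Harnack inequalities for very fast diffusion equations}, Adv. Math., 223 (2010), 529--578.

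\bibitem{CD} Y.Z.~Chen, E.~DiBenedetto, {\it H\"older estimates of solutions of singular parabolic equations with measurable coefficients}, Arch. Rational Mech. Anal., 118 (1992), 257--271.

\bibitem{DGV} E.~DiBenedetto, U.~Gianazza, V.~Vespri, Harnack's Inequality for Degenerate and Singular Parabolic Equations, Springer, 2012.

\bibitem{GS} B.~Gidas, J.~Spruck, {\it Global and local behavior of positive solutions of nonlinear elliptic equations}, Comm. Pure Appl. Math., 34 (1981), 525--598.

\bibitem{GK} Y.~Giga, R.V.~Kohn, {\it Characterizing blowup using similarity variables}, Indiana Univ. Math. J., 36 (1987), 1--40.

\bibitem{Ha} R.~Hamilton, {\it A matrix Harnack estimate for the heat equation}, Comm. Anal. Geom., 1 (1993), 113--126.

\bibitem{HSW} J.~He, L.~Sun, Y.~Wang, {\it Optimal Liouville theorems for the Lane-Emden equation on Riemannian manifolds}, arXiv:2411.06956.

\bibitem{Ki} J.R.~King, {\it Self-similar behaviour for the equation of fast nonlinear diffusion}, Phil. Trans. Roy. Soc. London A, 343 (1993), 337--375.

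\bibitem{Lu} Z.~Lu, {\it Logarithmic gradient estimate and universal bounds for semilinear elliptic equations revisited}, arXiv:2308.14026.

\bibitem{PZ} M.A.~Peletier, H.~Zhang, {\it Self-similar solutions of a fast diffusion equation that do not conserve mass}, Differential Integral Equations, 8 (1995), 2045--2064.

\bibitem{PQS} P.~Pol\'a\v cik, P.~Quittner, P.~Souplet, {\it Singularity and decay estimates in superlinear problems via Liouville-type theorems, I}, Duke Math. J., 139 (2007), 555--579.

\bibitem{Qu} P.~Quittner, {\it Optimal Liouville theorems for superlinear parabolic problems}, Duke Math. J., 170 (2021), 1113--1136.

\bibitem{SC} L.~Saloff-Coste, Aspects of Sobolev-Type Inequalities, LMS Lecture Note Series {\bf 289}, CUP, 2002.

\bibitem{SeZ} J.~Serrin, H.~Zou, {\it Cauchy-Liouville and universal boundedness theorems for quasilinear elliptic equations and inequalities}, Acta Math., 189 (2002), 79--142.

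\bibitem{SZ} P.~Souplet, Q.S.~Zhang, {\it Sharp gradient estimate and Yau's Liouville theorem for the heat equation on noncompact manifolds}, Bull. Lond. Math. Soc., 38 (2006), 1045--1053.

\bibitem{SY} J.~Sun, J.~Yang, {\it Hamilton-type gradient estimates for porous medium and fast diffusion equations on Riemannian manifolds for all exponents}, arXiv:2609.31373.

\bibitem{TV} A.~Taheri, V.~Vahidifar, {\it The nonlinear fast diffusion equation on smooth metric measure spaces: Hamilton-Souplet-Zhang estimates and a Ricci-Perelman super flow}, arXiv preprint, February 2025.

\bibitem{WW} G.~Wei, W.~Wylie, {\it Comparison geometry for the Bakry-Emery Ricci tensor}, J. Differential Geom., 83 (2009), 377--405.

\bibitem{Xu} X.~Xu, {\it Gradient estimates for $u_t=\Delta F(u)$ on manifolds and some Liouville-type theorems}, J. Differential Equations, 252 (2012), 1403--1420.

\bibitem{Zhu} X.~Zhu, {\it Hamilton's gradient estimates and Liouville theorems for fast diffusion equations on noncompact Riemannian manifolds}, Proc. Amer. Math. Soc., 139 (2011), 1637--1644.

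\end{thebibliography}
\end{document}
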